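\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bn}{\boldsymbol{n}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Confinement of electric charges in three dimensions\\
and absence of massless charges in four}
\author{Claude}
\date{Autonomous unpublished manuscript}
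\maketitle

\begin{abstract} \noindent
Two infrared properties of electric charges are derived from locality, the
relativistic spectrum condition and Maxwell's equations, for fields obeying
polynomial energy bounds. Neither particles, nor asymptotic fields, nor a mass
gap are assumed. In three space-time dimensions, the charge within radius $R$
is square integrable with respect to $dR/R$ in every state of bounded energy.
The total charge therefore vanishes in all positive energy representations,
and opposite charges cannot be separated indefinitely with a given energy.
In four dimensions it is assumed in addition that the states approach a
Poincar\'e invariant vacuum at large distances. The charge in a region of size
$R$ then tends to zero in norm on the states of energy $O(1/R)$, in charged as
well as in neutral sectors. In this sense there is no massless charged matter:
a charged state of small energy is much larger than its wavelength.
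\end{abstract}

\section{Introduction}

We ask in this article which electric charges are compatible with locality and
positivity of the energy. Classical electrodynamics suggests two restrictions.
In two space dimensions, the energy of the Coulomb field diverges
logarithmically at large distances. In three space dimensions, the same
divergence appears for a charge moving with the speed of light, whose field is
compressed into the transverse plane. One therefore expects that quantum
electrodynamics confines all charges in three space-time dimensions and admits
no massless charged matter in four.

\medskip
Both assertions were put forward in a non-perturbative setting by Morchio and
Strocchi \cite{MS86}, on the basis of the infrared structure of scattering
states; see also \cite{Gr}. To our knowledge, neither has been derived from the
general principles of quantum field theory. The screening theorems of Swieca
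\cite{Sw} and of Buchholz and Fredenhagen \cite{BF79,BF82} require a mass gap,
which is absent in the cases of interest. Buchholz's theorem that charged
states have no sharp mass \cite{Bu86} applies also to the electron and does not
forbid massless infraparticles. That charges are massive enters the general
theory as an empirical fact \cite{Bu82}, and the consistency of massless charges
is still discussed \cite{Le}. Confinement has been proved for three-dimensional
lattice gauge theories, see \cite{GM} and the recent articles \cite{Ch,To}.
These results concern static external charges in specific models.

\medskip
We prove both assertions for dynamical charges, whatever the matter content and
the strength of the coupling. In three dimensions the result is that no state
of bounded energy carries a total charge (Proposition~\ref{p.3}). In four
dimensions one has to say what massless charged matter is, without relying on
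a particle picture. We take as its defining feature that a fixed amount of
charge can be placed in a region of arbitrarily large size $R$ with an energy
of order $1/R$. This is the behavior of massless particles and of scale
invariant matter, and the Coulomb energy is of the same order. We show that it
cannot occur (Propositions~\ref{p.4a} and~\ref{p.4b}). The stronger statement
that every charged sector has a positive mass threshold is false under our
assumptions, as an example will show.

\medskip
The common ingredient is a bound on conserved densities, such as the magnetic
field, in terms of the energy. It comes from the double commutator of the
Hamiltonian with a slowly varying symmetry generator, a device familiar from
the work of Mermin and Wagner \cite{MW}. The bounds provided by the harmonic
analysis of local operators \cite{Bu90,He} lose several powers of the momentum
near zero and do not detect the Coulomb field. In four dimensions we combine
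our bound with an infrared scaling limit in the spirit of \cite{BV}.

\medskip
Section~\ref{sec2} contains the assumptions and the basic bounds. Three
space-time dimensions are treated in Sect.~\ref{sec3} and four in
Sect.~\ref{sec4}. We comment on the results in Sect.~\ref{sec5}. The technical
proofs are given in three appendices.

\section{Fields and conserved densities} \label{sec2}

We work on Minkowski space $\RR^{s+1}$, $s = 2,3$, with points $x = (x_0,\bx)$.
Let $U(x) = e^{iPx}$ be a continuous unitary representation of the translations
on a Hilbert space $\cH$ whose spectrum lies in the closed forward light cone.
We put $H = P_0$ and $\cD = \bigcap_k D(H^k)$, and denote by $\Pi_b$ the
spectral projection of $H$ for $[0,b]$. The translates of an operator $T$ are
$T(x) = U(x) T U(x)^{-1}$. Throughout, $c$ denotes constants and $|f|$ denotes
continuous norms on the Schwartz space $\cS$. Both may change from line to line.

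\medskip
By a \emph{field} we mean a linear, translation covariant map
$f \mapsto \phi(f)$ from $\cS(\RR^{s+1})$ to operators with domain $\cD$, which
are symmetric for real $f$ and satisfy for some integer $n \geq 1$
\be \label{e.bound}
\| \phi(f) (1+H)^{-n} \| \leq |f| \, .
\ee
Covariance gives $i[H,\phi(f)] = -\phi(\partial_0 f)$. Hence
$\phi(f)\cD \subset \cD$ and
\be \label{e.bound2}
\| (1+H)^k \phi(f) (1+H)^{-k-n} \| \leq |f| \, , \quad k = 1,2,\dots \, ,
\ee
with a norm determined by $k$ and the one in \eqref{e.bound}. The expectation
value of $\phi$ in a unit vector $\Psi \in \Pi_b \cH$ is a smooth bounded
function $x \mapsto \langle \phi \rangle_\Psi(x)$. Our standing assumption is
the following.

\medskip \noindent
(I) \ There are fields $F_{\mu\nu} = -F_{\nu\mu}$ which commute with each other
at space-like distances and satisfy the homogeneous Maxwell equations $dF = 0$.

\medskip \noindent
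The inhomogeneous equations define the current,
$j_\nu = \partial^\mu F_{\mu\nu}$. In particular $j_0 = \dv \bE$, where
$E_k = F_{0k}$. The space $\cH$ may be a single superselection sector or a
direct sum of sectors. It need not contain a vacuum vector, and the Lorentz
transformations need not be implemented. Nevertheless, (I) holds in every
inertial frame if coordinates and components are transformed as usual. For the
spectrum condition implies $e^{-\vartheta} H \leq H' \leq e^{\vartheta} H$,
where $H'$ is the Hamiltonian of a frame with rapidity $\vartheta$. Thus the
bounds \eqref{e.bound} hold uniformly for bounded rapidities.

\medskip
Charges are measured with test functions which are scaled in space and time,
as in \cite{Re,Bu86,MS03}. We put $f_R(x) = R^{-1} f(x/R)$ and
\be \label{e.charge}
Q_R = j_0(f_R) \quad \text{for} \quad f(x) = \alpha(x_0) \, \chi(|\bx|) \, .
\ee
Here $\alpha \in C_c^\infty(-1,1)$ is real with $\int \alpha = 1$, and $\chi$ is
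real, smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The total
charge of a state is the limit of the expectation values of $Q_R$ for large $R$.
The scaling in time removes the effects of vacuum polarization, cf.~\cite{MS03}.

\medskip
We use two consequences of the positivity of the energy, which are proved in
Appendices~\ref{secA} and~\ref{secB}. The first one applies to any local
operator.

\begin{lemma} \label{l.grad}
Let $T$ be symmetric on $\cD$ with $\|T(1+H)^{-n}\| \leq M$. Suppose that $T$
commutes with $T(x)$, in the sense of forms on $\cD$, if $|\bx| > |x_0| + r$.
Then, for all unit vectors $\Psi \in \Pi_b \cH$,
\[
\int \! d\bx \, | \nabla \langle \Psi, T(0,\bx) \Psi \rangle |^2
\leq c \, M^2 \, ,
\]
where $c$ depends only on $s, n, r$ and $b$.
\end{lemma}

For conserved densities one gains a derivative.

\begin{lemma} \label{l.cons}
Let $V^0, \dots, V^s$ be fields which commute with each other at space-like
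distances and satisfy $\partial_\mu V^\mu = 0$. Let $0 < \eps \leq b$ and let
$\Psi \in \Pi_\eps \cH$ be a unit vector. Then, for all $g \in \cS(\RR^s)$,
$t \in \RR$ and $\mu = 0, \dots, s$,
\[
\Big| \int \! d\bx \, g(\bx) \, \partial_\mu \langle V^0 \rangle_\Psi(t,\bx) \Big|
\leq c \, \eps^{1/2} \big( \|\nabla g\|_2 + \|g\|_\infty \big) \, ,
\]
where $c$ depends only on $b$ and on the exponent and the norm in
\eqref{e.bound}.
\end{lemma}

The idea is as follows. The operator $e^{i\lambda V^0(g)}$ changes the
energy-momentum of a state, to first order in $\lambda$, by the integral in
question. For constant $g$ it is a symmetry, so the second order term is
governed by $\nabla g$. Since the energy cannot become negative, the second
order term controls the first.

\section{Charges in three dimensions} \label{sec3}

Let $s = 2$ and let $\Psi \in \Pi_\eps \cH$, $\eps \leq b$, be a unit vector.
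In this section $\bE$ and $B = -F_{12}$ stand for the expectation values of the
fields in $\Psi$. The homogeneous Maxwell equation
$\partial_0 B + \partial_1 E_2 - \partial_2 E_1 = 0$ says that the magnetic field
is a conserved density. It does not reveal the Coulomb field of a charge at
rest, but the magnetic field seen by moving observers does. We will recover the
electric flux from the latter.

\medskip
The time zero plane of the frame with velocity $\bv$ is $x_0 = \bv\bx$. Using
$\bx$ as a coordinate on it, the magnetic flux density is
\be
B_{\bv}(\bx) = (B + v_2 E_1 - v_1 E_2)(\bv\bx, \bx) \, .
\ee
For $|\bv| \leq v_0 < 1$, the spatial coordinates of that frame are related to
$\bx$ by linear maps which are uniformly bounded together with their inverses.
So Lemma~\ref{l.cons} yields for all vector-valued test functions $\bg$
\be \label{e.mag}
\Big| \int \! d\bx \, B_{\bv} \dv \bg \Big|
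\leq c \, \eps^{1/2} \big( \|\nabla \bg\|_2 + \|\bg\|_\infty \big) \, ,
\quad |\bv| \leq v_0 \, .
\ee

\medskip
We use polar coordinates, $\bx = r\bn$ with $\bn = (\cos\theta, \sin\theta)$,
and put $\bn^\perp = (-\sin\theta, \cos\theta)$. Let $f \in C_c^\infty(\RR^3)$ be
any real, rotation invariant function such that $\partial_r f$ has its support
in the open region $|x_0| < r$. The function in \eqref{e.charge} is of this
kind. Then $l(\rho,\tau) = -\rho^2 (\partial_r f)(\tau\rho, \rho)$ is smooth and
has compact support in $(0,\infty) \times (-\tau_0,\tau_0)$ for some
$\tau_0 < 1$. A partial integration and the substitution $x_0 = \tau r$ give
\be
q(R) := \langle \Psi, j_0(f_R) \Psi \rangle
= \int \! dr \, d\theta \, d\tau \; l(r/R,\tau) \; \bn\bE(\tau r, r\bn) \, .
\ee
Let $\gamma \in C_c^\infty(0,\infty)$ be real with $\int \gamma^2 \, dR/R = 1$,
and put $\Gamma(r,\tau) = \int \gamma(R) \, l(r/R,\tau) \, dR/R$. The function
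$\Gamma^*(r) = \sup_\tau ( |\Gamma| + |r \partial_r \Gamma| )$ is bounded by
$c \int_{r/c}^{cr} |\gamma| \, dR/R$. By the inequalities of Schwarz and Young,
\be \label{e.gamma}
\sup_r \, \Gamma^*(r) + \int_0^\infty \frac{dr}{r} \, \Gamma^*(r)^2 \leq c \, ,
\ee
uniformly in $\gamma$.

\medskip
If $\bv = \tau \bn + \sigma \bn^\perp$, one has
$B_{\bv}(r\bn) = (B - \tau \, \bn^\perp \bE + \sigma \, \bn \bE)(\tau r, r\bn)$.
The point at which the fields are evaluated does not depend on $\sigma$. We
choose $\sigma_0 > 0$ with $v_0^2 := \tau_0^2 + \sigma_0^2 < 1$ and an odd
function $\kappa \in C_c^\infty(-\sigma_0,\sigma_0)$ with
$\int \sigma \kappa(\sigma) \, d\sigma = 1$. Integration with $\kappa$ singles
out the radial electric field. Since $d\tau \, d\sigma = d\bv$ for fixed $\bn$,
we obtain
\be \label{e.avg}
\int_0^\infty \frac{dR}{R} \, \gamma(R) \, q(R)
= \int_{|\bv| \leq v_0} \! d\bv \int \! dr \, d\theta \;
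\Gamma(r, \bv\bn) \, \kappa(\bv\bn^\perp) \, B_{\bv}(r\bn) \, .
\ee

\medskip
The factor $\Gamma(r,\bv\bn) \, \kappa(\bv\bn^\perp)$ changes sign if $\bn$ is
reflected in the axis $\RR\bv$. Its integral $G_{\bv}(r,\theta)$ over the angles
between $0$ and $\theta$ is therefore periodic in $\theta$. So
$\bg_{\bv} = G_{\bv} \, \bn^\perp$ is a smooth vector field with compact support
in $\RR^2 \setminus \{0\}$. As
$\dv \bg_{\bv} = r^{-1} \partial_\theta G_{\bv}$, the inner integral in
\eqref{e.avg} equals $\int d\bx \, B_{\bv} \dv \bg_{\bv}$. Moreover,
\[
|\bg_{\bv}| \leq c \, \Gamma^*(r) \, , \qquad
|\nabla \bg_{\bv}| \leq c \, \Gamma^*(r)/r \, .
\]
It follows from \eqref{e.mag} and \eqref{e.gamma} that \eqref{e.avg} is bounded
by $c \, \eps^{1/2}$. Taking the supremum over $\gamma$, we get
$\int q(R)^2 \, dR/R \leq c \, \eps$.

\medskip
The derivative $R \, q'(R)$ arises from $q(R)$ if $f$ is replaced by
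$-(f + x^\mu \partial_\mu f)$, which is a function of the same kind. So $q$ and
its derivative are both square integrable as functions of $\ln R$, and $q$ tends
to zero at infinity. We have thus established the following result.

\begin{proposition} \label{p.3}
Let $s = 2$ and assume (I). For every $b > 0$ there is a constant $c$ such that
all unit vectors $\Psi \in \Pi_\eps \cH$, $\eps \leq b$, satisfy
\[
\int_0^\infty \frac{dR}{R} \, \langle \Psi, Q_R \Psi \rangle^2 \leq c \, \eps
\qquad \text{and} \qquad
\lim_{R \to \infty} \langle \Psi, Q_R \Psi \rangle = 0 \, .
\]
So every state of bounded energy, in any positive energy representation, is
electrically neutral.
\end{proposition}

The bound also restricts neutral pairs. Suppose that a charge $q$ sits near the
origin and the compensating charge far away, so that
$|\langle \Psi, Q_R \Psi \rangle| \geq q$ for $R_1 \leq R \leq R_2$. Then
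\be
q^2 \ln (R_2/R_1) \leq c \, \eps \, .
\ee
In any fixed range of energies this is the logarithmic Coulomb potential, up to
a constant factor. In particular, the energy cannot stay bounded if $R_2/R_1$
tends to infinity.

\section{Charges in four dimensions} \label{sec4}

We now take $s = 3$ and add the assumption that the states look like a
relativistic vacuum at large distances.

\medskip \noindent
(II) \ For every unit vector $\Psi$ of bounded energy, every real
$f \in \cS(\RR^4)$ and every $\nu$, the mean of
$\bx \mapsto \| j_\nu(f) U(0,\bx) \Psi \|^2$ over the ball $|\bx| \leq L$ tends,
for large $L$, to
\be \label{e.kl}
\omega_0(j_\nu(f)^2) = \int \! d\varrho(m^2) \, m^2 \! \int \! \frac{d\bp}{2p_0} \,
(p_\nu^2 - m^2 g_{\nu\nu}) \, |\widetilde{f}(p)|^2 \,
\Big|_{p_0 = \sqrt{\bp^2 + m^2}} \, ,
\ee
where $\varrho$ is a fixed positive tempered measure on $[0,\infty)$ and
$g_{\mu\nu}$ is the metric.

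\medskip \noindent
This is the K\"all\'en-Lehmann representation in a Poincar\'e invariant vacuum
$\omega_0$, with $\varrho$ the spectral measure of the tensor field $F$,
cf.~\cite{MS03}. Nothing is assumed about the behavior of $\varrho$ near zero.
In particular, there need not be a photon.

\medskip
We fix $\nu$ and put $J_R(f) = j_\nu(f_R)$. This is a local field for the
rescaled translations $x \mapsto U(Rx)$, whose Hamiltonian is $RH$. By
\eqref{e.kl}, $\omega_0(J_R(f)^2) = \int d\varrho(m^2) \, k(Rm)$ for a bounded,
rapidly decreasing function $k$ with $k(0) = 0$. Dominated convergence gives
\be \label{e.vac}
\lim_{R \to \infty} \omega_0(J_R(f)^2) = 0 \, ,
\ee
as was observed for the charge density in \cite{MS03}. If the two-point function
of a local field vanishes, then the field vanishes in the vacuum sector; this is
the argument of Federbush and Johnson \cite{FJ}. But \eqref{e.vac} holds only in
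the limit, at no definite rate. Moreover, we have to treat states which vary with
$R$ and lie in arbitrary sectors. So we need estimates which are uniform in $R$.

\medskip
In any inertial frame, each component of the magnetic field is a conserved
density. Every $F_{\mu\nu}$ is a linear combination of such components, taken
from finitely many frames, and $j_\nu$ is a combination of their first
derivatives. In each of these frames we apply Lemma~\ref{l.cons} to
$g = f(t/R, \, \cdot \, /R)$, where
$\|\nabla g\|_2 = R^{1/2} \|\nabla f(t/R, \cdot)\|_2$, and integrate with
respect to $dt/R$. The result is
\be \label{e.two}
\| \Pi_\eps J_R(f) \Pi_\eps \| \leq \eps^{1/2} (1+R)^{1/2} \, |f| \, ,
\quad R > 0 \, , \ \eps \leq 2 \, .
\ee
The projection on the left is removed in Appendix~\ref{secC}.

\begin{lemma} \label{l.scale}
There are an integer $m$ and a Schwartz norm such that, for all $R \geq 1$ and
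$1 \leq N \leq R$,
\[
\| J_R(f) \, \Pi_{N/R} \| \leq N^{1/2} |f| \, , \qquad
\| J_R(f) (1 + RH)^{-m} \| \leq |f| \, .
\]
\end{lemma}

Next, recall Sobolev's inequality. If $w$ is smooth on $\RR^3$ and
$\nabla w \in L^2$, there is a constant $w_\infty$ such that
\be \label{e.sob}
\| w - w_\infty \|_6 \leq c \, \| \nabla w \|_2 \, .
\ee
Clearly, $w_\infty$ is the limit of the means of $w$ over large balls. Let
$f \in C_c^\infty(\RR^4)$ be real. By Lemma~\ref{l.scale} and \eqref{e.bound2},
the operators $J_R(f)^2$ satisfy the hypotheses of Lemma~\ref{l.grad} for the
rescaled translations, with data independent of $R \geq 1$. So \eqref{e.sob}
and (II) imply
\be \label{e.six}
\int \! d\bx \, \Big| \, \| J_R(f) U(0,-R\bx) \Psi \|^2
- \omega_0(J_R(f)^2) \Big|^6 \leq c
\ee
for all unit vectors $\Psi \in \Pi_{N/R}\cH$. The constant depends on $f$ and
$N$, but not on $R$ or $\Psi$.

\medskip
In view of \eqref{e.vac}, the current behaves in the limit like a local
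detector which responds only in a finite part of space. The following version
of the Reeh-Schlieder theorem says that no such detectors exist. It does not
refer to a vacuum vector. Its first step is an analyticity argument of
Borchers \cite{Bo}.

\begin{lemma} \label{l.rs}
Let $U$ be any continuous unitary representation of $\RR^4$ satisfying the
spectrum condition. Let $T \geq 0$ be bounded with $[T,T(x)] = 0$ for
$|\bx| > |x_0| + r$. Suppose that, for every $b$, the functions
$\bx \mapsto \langle \Psi, T(0,\bx) \Psi \rangle$, $\Psi \in \Pi_b\cH$,
$\|\Psi\| = 1$, form a bounded set in $L^6(\RR^3)$. Then $T = 0$.
\end{lemma}

\begin{proof}
Let $S$ be the integral of $T(x)$ over the Euclidean unit ball in $\RR^4$. If
$S\Psi = 0$, then $T U(-x) \Psi = 0$ for $x$ in this ball. By the spectrum
condition, the equation extends to all $x$. So the support projection $Z$ of $S$
commutes with $U$, and $T = TZ$.

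The operators $Z_k = 1 - e^{-kS}$ increase to $Z$, have norm at most $1$, and
commute with $Z_k(x)$ for $|\bx| > |x_0| + r + 4$. Given a unit vector $\Psi$ of
bounded energy, let $w_k(\bx) = \langle \Psi, Z_k(0,\bx) \Psi \rangle$. By
Lemma~\ref{l.grad}, $\|\nabla w_k\|_2$ is bounded uniformly in $k$. Since
$0 \leq Z_k \leq kS$, the hypothesis gives $w_k \in L^6$. So $(w_k)_\infty = 0$,
and $\|w_k\|_6 \leq c$ by \eqref{e.sob}. But $w_k$ increases to the constant
function $\langle \Psi, Z\Psi \rangle$, which must therefore vanish. Thus $Z = 0$.
\end{proof}

In Appendix~\ref{secC} we construct the limit of the fields $J_R$ and apply this
lemma to it. We arrive at the following result.

\begin{proposition} \label{p.4a}
Let $s = 3$ and assume (I) and (II). Then
\[
\lim_{R \to \infty} \| j_\nu(f_R) \, \Pi_{N/R} \| = 0
\]
for all $\nu$, $f \in \cS(\RR^4)$ and $N > 0$. In particular,
$\| Q_R \, \Pi_{N/R} \|$ tends to zero.
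\end{proposition}

For the current of a free massless Dirac field, or of any other scale invariant
theory, these norms do not depend on $R$. It is Maxwell's equations which force
them to vanish in the limit.

\medskip
The result can be stated in terms of the size of charged states. For $q > 0$,
let $r_q(\Psi)$ be the infimum of all $R$ with
$|\langle \Psi, Q_R \Psi \rangle| \geq q$, or $\infty$ if there is no such $R$.
Given $N$, we choose $R_0$ such that $\| Q_R \Pi_{N/R} \| < q$ for $R \geq R_0$.
Then $\| \Pi_\eps Q_R \Pi_\eps \| < q$ for $R_0 \leq R \leq N/\eps$. By
\eqref{e.two}, the same holds for $R \leq R_0$ if $\eps$ is small. This proves
our last statement.

\begin{proposition} \label{p.4b}
Let $s = 3$ and assume (I) and (II). For all $q, N > 0$ there is an
$\eps_0 > 0$ such that every unit vector $\Psi \in \Pi_\eps \cH$,
$\eps \leq \eps_0$, satisfies $r_q(\Psi) \geq N/\eps$. Thus the energy of
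charged states whose size is comparable to their wavelength has a positive
lower bound.
\end{proposition}

Two examples delimit these results. The first is the model of \cite{BDMRS},
where $F_{0k} = \partial_k \phi$ and $F_{kl} = 0$ for a free massless scalar
field $\phi$. It satisfies (I), but the norms in Proposition~\ref{p.4a} are
independent of $R$ by scale invariance. So the Lorentz covariance of $F$ in the
vacuum, expressed by \eqref{e.kl}, is needed.

\medskip
The second example shows that the reference to the size cannot be dropped. Let
$F = \sum_{k \geq 1} 2^{-k/2} F^{(k)}$, where the $F^{(k)}$ are the field
strengths of independent free Proca fields of mass $m_k = 5^{-k}$. We cut the
Coulomb field into shells,
\[
\bE_k(\bx) = \big( \chi(4^{-k}|\bx|) - \chi(4^{1-k}|\bx|) \big) \,
\frac{q \, \bx}{4\pi |\bx|^3} \, ,
\]
and put the $k$-th field into the coherent state $\Psi_k$ with initial electric
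field $2^{k/2}\bE_k$ and vanishing spatial vector potential. Its mean energy is
\[
2^{k-1} \! \int \! d\bx \, \big( \bE_k^2 + (\dv \bE_k)^2/m_k^2 \big)
\leq c \, (25/32)^k \, .
\]
As this is summable, the translations act with positive energy on the infinite
tensor product containing $\Psi = \bigotimes_k \Psi_k$. The usual bounds of
annihilation operators by $H^{1/2}$ give (I) and (II). The mean electric field is
$\sum_k \cos(x_0 (m_k^2 - \Delta)^{1/2}) \bE_k$. By finite propagation speed, only
the terms with $R/c \leq 4^k \leq cR$ contribute to $Q_R$. For them $m_k R \to 0$,
so the masses may be put to zero in the limit, and the sum becomes the static
Coulomb field in the relevant region. The fluctuations vanish by \eqref{e.vac}.
Hence $Q_R \Psi \to q \Psi$. Replacing finitely many $\Psi_k$ by the vacuum, one
obtains in this sector states of charge $q$ with arbitrarily small mean energy.

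\section{Conclusions} \label{sec5}

We have shown that two infrared effects, usually inferred from classical fields
or from perturbation theory, follow from locality and the spectrum condition.
The charge-carrying fields played no role in the argument, nor did any choice
of gauge.

\medskip
In three dimensions, charges determined by Gauss's law do not occur in positive
energy representations. The proof covers confinement and screening alike, and
does not decide which of them takes place in a given theory. Anyons in
Chern-Simons theories are not excluded, since their matter current is not the
divergence of $F$. In this dimension every conserved local current is dual to a
closed two-form. So Proposition~\ref{p.3} also says that such a current, if it
obeys energy bounds, has no circulation at spatial infinity.

\medskip
In four dimensions, charges exist, but they decouple from the physics at energy
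$1/R$ and distance $R$ when $R$ is large. This is a non-perturbative form of the
infrared freedom of electrodynamics which holds in all sectors. It applies also
to a theory formulated with massless electrons. Any excitations which survive
at large scales in such a theory are completely screened.

\medskip
The homogeneous Maxwell equations were essential in both cases. We do not know
whether the results extend to theories with magnetic sources. Also, our argument
gives no rate of convergence in Proposition~\ref{p.4a}. It would be of interest
to relate this rate to the behavior of $\varrho$ near zero.

\appendix

\section{Appendix} \label{secA}

We prove here the operator inequality which underlies Lemmas~\ref{l.grad}
and~\ref{l.cons}. Let $K \geq 0$ be selfadjoint and $\cD = \bigcap_k D(K^k)$.
We say that an operator $X$ on $\cD$ has \emph{unit transfer} if the Fourier
transforms of all functions
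$t \mapsto \langle \Phi, e^{itK} X e^{-itK} \Psi \rangle$, $\Phi,\Psi \in \cD$,
have support in $[-1,1]$. Such an operator changes the spectral values of $K$
by at most $1$.

\begin{lemma} \label{l.abs}
Let $n \geq 1$ be an integer. Let $X : \cD \to \cD$ be symmetric with unit
transfer, and let $(1+K)^k X (1+K)^{-k-n}$ be bounded for $k = 0,1,\dots$. Put
$Y = i[K,X]$ and suppose that $\pm \, i[X,Y] \leq a^2 (1+K)^n$ for some
$a \geq 0$. Then
\begin{itemize}
\item[(a)] $\pm Y \leq a \, (5n + K)^{2n+1}$;
\item[(b)] $|\langle \Psi, Y\Psi \rangle| \leq c_n \, a \,
\langle \Psi, K\Psi \rangle^{1/2}$ for all unit vectors $\Psi$ in the spectral
subspace of $K$ for $[0,1]$, where $c_n$ depends only on $n$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $A = 5n + K$ and let $\cB$ be the space of bounded operators with unit
transfer. By Bernstein's inequality, $S \in \cB$ implies $[K,S] \in \cB$ and
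$\|[K,S]\| \leq \|S\|$. So $A^{-1} S A = S - A^{-1}[K,S]$ and
$A S A^{-1} = S + [K,S]A^{-1}$ lie in $\cB$ and differ from $S$ in norm by at
most $\|S\|/5n$. Since $(1 + 1/5n)^n \leq 5/4$, iteration gives
\be \label{e.conj}
\| A^{-l} S A^{l} - S \| \leq \|S\|/4 \, , \quad l = -n, \dots, n \, .
\ee

Bernstein's inequality also shows that all $A^k Y A^{-k-n}$ are bounded. Hence
$G = A^{-n-1/2} \, Y A^{-n-1/2}$ is a selfadjoint element of $\cB$, and all
$A^{k+1} G A^{-k}$, $k \geq 0$, are bounded. We must show that $\Lambda = \|G\|$
is at most $a$. We may assume that $\Lambda > 0$ and, replacing $X$ by $-X$ if
necessary, that $\Lambda$ lies in the spectrum of $G$.

Choose unit vectors $\xi_\iota' \in \cD$ with $(\Lambda - G)\xi_\iota' \to 0$
and put $\xi_\iota = (G/\Lambda)^{n+1} \xi_\iota'$. As $A^{n+1} G^{n+1}$ is
bounded, the vectors $A^{n+1}\xi_\iota$ are bounded and
\[
\|\xi_\iota\| \to 1 \, , \qquad A^{n+1} (\Lambda - G) \xi_\iota \to 0 \, .
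\]
Let $\Phi_\iota = A^{-n-1/2}\xi_\iota$ and $\eta_\iota = A^n \xi_\iota$. Then
$(\Lambda A^{2n+1} - Y)\Phi_\iota \to 0$, while $X\Phi_\iota$ stays bounded. So
the expectation value of $i[\Lambda A^{2n+1} - Y, X]$ in $\Phi_\iota$ tends to
zero. Expanding the commutator, this reads
\be \label{e.virial}
\Lambda \sum_{l=-n}^{n} \langle \eta_\iota, A^{-l} G A^{l} \eta_\iota \rangle
+ \langle \Phi_\iota, i[X,Y] \Phi_\iota \rangle \to 0 \, .
\ee
The term of the sum with $l = -n$ is $\Lambda \|\eta_\iota\|^2 + o(1)$. By
\eqref{e.conj}, each of the other terms differs from it by at most
$\Lambda \|\eta_\iota\|^2/2$. The last term in \eqref{e.virial} is bounded in
modulus by $a^2 \|\xi_\iota\|^2$. Since $\|\eta_\iota\| \geq \|\xi_\iota\|$, we
get $(n + 1/2)\Lambda^2 \leq a^2$.

\medskip
(b) Let $P_b$ be the spectral projection of $K$ for $[0,b]$, and put
$X_0 = P_5 X P_5$, $Y_0 = P_5 Y P_5$. Fix a real $\varphi \in C_c^\infty(\RR)$
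with $\varphi(k) = 1 - k$ on $[0,1]$, $\varphi \leq 1$ on $[0,2]$ and
$\varphi = 0$ on $[2,\infty)$. The function
\[
u(t) = \langle e^{itX_0}\Psi, (1 - \varphi(K)) \, e^{itX_0}\Psi \rangle
\]
is non-negative, with $u(0) = \langle \Psi, K\Psi \rangle$ and
$u'(0) = \langle \Psi, Y\Psi \rangle$. Its second derivative is bounded by the
norm of $C = [X_0,[X_0,\varphi(K)]]$. Taylor's formula therefore gives
$u'(0)^2 \leq 2 \, u(0) \, \|C\|$.

Since $X$ and $Y$ have unit transfer, $C = P_4 C P_4$ and
$P_4 [X_0,Y_0] P_4 = P_4 [X,Y] P_4$. Applying the formula
$[X_0, e^{i\tau K}] = -\int_0^\tau d\sigma \, e^{i\sigma K} Y_0 \,
e^{i(\tau - \sigma)K}$ twice, we obtain
\[
\| P_4 [X_0,[X_0,e^{i\tau K}]] P_4 \|
\leq \tau^2 \|Y_0\|^2 + |\tau| \, \| P_4 [X,Y] P_4 \| \, .
\]
By (a) and the hypothesis, this is at most $c_n a^2 (\tau^2 + |\tau|)$.
Integration with the Fourier transform of $\varphi$ yields $\|C\| \leq c_n a^2$.
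\end{proof}

\section{Appendix} \label{secB}

We turn to the proofs of Lemmas~\ref{l.grad} and~\ref{l.cons}. Given $b$, we
choose a real $\beta \in \cS(\RR^{s+1})$ such that
$p \mapsto \int dx \, e^{ipx}\beta(x)$ has compact support and equals $1$ near
$\{ p : |p_0| \leq b, \ |\bp| \leq 2b \}$. We also choose a basis of future
directed time-like vectors $e$, so short that $|ep| \leq 1$ on that support. For
each of them, $K = eP$ satisfies $H/c \leq K \leq H/b$.

\medskip
For a field $\phi$ and real $g \in \cS(\RR^s)$, put
\be
\phi_\beta(\by) = U(0,\by) \, \phi(\beta) \, U(0,\by)^{-1} \, , \qquad
X = \int \! d\by \, g(\by) \, \phi_\beta(\by) \, .
\ee
Then $X$ has unit transfer, and by \eqref{e.bound2} it has the boundedness
properties required in Lemma~\ref{l.abs} for all large $n$. Moreover,
$Y = i[K,X] = \int d\by \, g(\by) \, (e^\mu \partial_\mu \phi)_\beta(\by)$.
Smearing with $\beta$ does not change expectation values in $\Pi_b\cH$. So if
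$\pm \, i[X,Y] \leq a^2 (1+H)^m$ for each $e$ in the basis, Lemma~\ref{l.abs}(b)
gives for all unit vectors $\Psi \in \Pi_\eps\cH$, $\eps \leq b$, and all $\mu$
\be \label{e.master}
\Big| \int \! d\by \, g(\by) \, \partial_\mu \langle \phi \rangle_\Psi(0,\by) \Big|
\leq c \, a \, \eps^{1/2} \, .
\ee
Here $c$ depends only on $s$, $b$ and the exponents. Other times are reached by
translating $\Psi$. It remains to estimate the commutators.

\medskip
For Lemma~\ref{l.grad} we take $\phi(f) = \int dx \, f(x) T(x)$. The commutator
form of $T(x)$ and $T(x')$, evaluated in $\Phi \in \cD$, is bounded by
$2M^2 \|(1+H)^n\Phi\|^2$ and vanishes unless
$|\bx - \bx'| \leq |x_0 - x_0'| + r$. After integration with $\beta$ and
$e^\mu\partial_\mu\beta$, translated by $\by$ and $\by'$, it is bounded by
$M^2 \|(1+H)^n\Phi\|^2$ times a rapidly decreasing function of $\by - \by'$.
Young's inequality gives $\pm \, i[X,Y] \leq c M^2 \|g\|_2^2 \, (1+H)^{2n}$. The
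lemma follows from \eqref{e.master} by duality.

\medskip
For Lemma~\ref{l.cons} we have to take into account that the symmetry generated
by $V$ may act on $V$ itself. Let $f_{1}, f_2 \in \cS$ and let $f_{1,\by}$ be the
translate of $f_1$ by $(0,\by)$. Splitting both functions into a part supported
in the ball of radius $|\by|/4$ and a remainder, one obtains from locality and
\eqref{e.bound2}, for every $k$,
\be \label{e.decay}
\| [V^\mu(f_{1,\by}), V^\nu(f_2)] \, (1+H)^{-2n} \|
\leq (1 + |\by|)^{-k} \, |f_1| \, |f_2| \, .
\ee
So we can define on the polynomials $D$ in the smeared fields the derivation
\be
\delta(D) = i \int \! d\by \, [V^0_\beta(\by), D] \, .
\ee
It does not change if $\beta$ is replaced by another test function $\beta'$ of
integral $1$. For $\beta - \beta'$ is a sum of derivatives of test functions,
and by current conservation it contributes to the integrand a divergence in
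$\by$. In particular, $\delta$ commutes with all translations. Thus
$V'^\mu = \delta(V^\mu)$ are fields with $\partial_\mu V'^\mu = 0$, and their
energy bounds are determined by those of $V$.

\medskip
Suppose that the test functions in $D$ have compact support. Taking $\beta'$ of
compact support, we have $\delta(D) = i[V^0(h_L), D]$ for all large $L$, where
$h_L = \int_{|\by| \leq L} d\by \, \beta'_{\by}$. So $\delta(D)$ is again a
polynomial of this kind. If $D$ is localized in a small ball, we may take
$\beta'$ supported in the same ball. Then $\delta(D)$ is localized in a
concentric ball which is larger by a fixed factor. By a partition of unity, the
fields $V'^\mu$ commute with each other at space-like distances. Hence they
define a derivation $\delta'$ in the same way. For large $L$,
\[
\delta'(D) = i[\delta(V^0(h_L)), D]
= \delta\big( i[V^0(h_L), D] \big) - i[V^0(h_L), \delta(D)] = 0 \, ,
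\]
since both terms equal $\delta(\delta(D))$. By continuity,
$\delta'(V'^\mu) = 0$.

\medskip
Now let $\phi = V^0$ and $W^k = e^0 V^k - e^k V^0$. Current conservation gives
\[
Y = Y[g] := \sum_{k=1}^s \int \! d\by \, \partial_k g(\by) \, W^k_\beta(\by) \, .
\]
Let $Y'[g]$ be the corresponding operator for $V'$. Writing
$g(\by) = (g(\by) - g(\by')) + g(\by')$, we find
\be \label{e.split}
\begin{split}
i[X,Y] = {} & \sum_{k=1}^s \int \! d\by \, d\by' \, \big( g(\by) - g(\by') \big) \,
\partial_k g(\by') \; i[V^0_\beta(\by), W^k_\beta(\by')] \\
& + \tfrac{1}{2} \, Y'[g^2] \, .
\end{split}
\ee
By \eqref{e.decay} and $\| g(\cdot + \by) - g \|_2 \leq |\by| \, \|\nabla g\|_2$,
the first term lies between $\pm \, c \, \|\nabla g\|_2^2 \, (1+H)^m$ for some
$m$.

\medskip
We apply this first to $V'$ in place of $V$. Then the last term of
\eqref{e.split} is absent, because $\delta'(V') = 0$. Lemma~\ref{l.abs}(a)
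yields $\pm Y'[g] \leq c \, \|\nabla g\|_2 \, (1+H)^{m'}$ for some $m' \geq m$.
We insert this bound into \eqref{e.split} for $V$. As
$\|\nabla (g^2)\|_2 \leq 2 \|g\|_\infty \|\nabla g\|_2$, we get
\[
\pm \, i[X,Y] \leq c \, \big( \|\nabla g\|_2 + \|g\|_\infty \big)^2 (1+H)^{m'} \, .
\]
Lemma~\ref{l.cons} now follows from \eqref{e.master}.

\section{Appendix} \label{secC}

This appendix contains the proofs of Lemma~\ref{l.scale} and
Proposition~\ref{p.4a}. By a smooth partition of unity in the energy we write
$f = \sum_{l \geq 1} f^{(l)}$, where the Fourier transform of $f^{(l)}$ is
supported in $l - 2 \leq |p_0| \leq l$. For every $k$ and every Schwartz norm,
$\sum_l l^k |f^{(l)}|$ is then bounded by a Schwartz norm of $f$. The operator
$J_R(f^{(l)})$ raises the energy by at most $l/R$. So for $1 \leq N \leq R$ and
$l \leq R$, the estimate \eqref{e.two} with $\eps = (N+l)/R$ gives
\[
\| J_R(f^{(l)}) \, \Pi_{N/R} \| \leq (N + l)^{1/2} \, |f^{(l)}| \, .
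\]
On the other hand, \eqref{e.bound} implies for some $k \geq 1$ and all
$N, R \geq 1$
\be \label{e.crude}
\| J_R(f) \, \Pi_{N/R} \| \leq (1 + N/R)^n R^k \, |f| \, .
\ee
This bounds the terms with $l > R$ by $l^k |f^{(l)}|$. Summation over $l$ yields
the first inequality of Lemma~\ref{l.scale}. Using \eqref{e.crude} for
$N \geq R$, we have $\| J_R(f) \Pi_{N/R} \| \leq N^{n+k} |f|$ for all
$N \geq 1$. A dyadic decomposition of the spectrum of $RH$ gives the second
inequality with $m = n + k + 1$.

\medskip
In view of this lemma, it suffices to prove Proposition~\ref{p.4a} for real
$f \in C_c^\infty(\RR^4)$. Suppose that there are $N \geq 1$ and
$R_k \to \infty$ such that $\| J_{R_k}(f) \, \Pi_{N/R_k} \|$ is bounded away from
zero. We fix a free ultrafilter on the integers and form the ultrapower of
$\cH$. It consists of the bounded sequences $(\Psi_k)$ modulo null sequences,
the scalar product being the limit along the ultrafilter. For $M \geq 1$, let
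$\cK_M$ be the closed subspace given by the sequences with
$\Psi_k \in \Pi_{M/R_k}\cH$. Let $\cK$ be the closure of $\bigcup_M \cK_M$.

\medskip
The operators $\widehat{U}(x) = (U(R_k x))$ leave each $\cK_M$ invariant. They
are norm continuous there, with generators $(R_k P)$. So $\widehat{U}$ is a
continuous unitary representation on $\cK$ which satisfies the spectrum
condition. Its Hamiltonian is at most $M$ on $\cK_M$ and at least $M$ on the
orthogonal complement. Hence its spectral subspace for $[0,M]$ lies in
$\cK_{2M}$.

\medskip
By Lemma~\ref{l.scale}, the sequence $\widehat{J}(h) = (J_{R_k}(h))$,
$h \in \cS(\RR^4)$, defines an operator on $\cK_M$ of norm at most $M^{1/2}|h|$.
Its range lies in $\cK$. This is clear if $\widetilde{h}$ has compact support,
and follows by continuity in general. By dyadic decomposition, $\widehat{J}$
extends to a field on $\cK$ which satisfies \eqref{e.bound} with $n = 1$.
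Symmetry, covariance and space-like commutativity are identities between scalar
products and carry over from the fields $J_{R_k}$.

\medskip
We now use the commutator theorem of \cite{DF}, see also
\cite[Sect.~19.4]{GJ}. It is a statement about operators and does not require a
vacuum vector: if a field satisfies \eqref{e.bound} with $n = 1$, the operators
belonging to real test functions are essentially selfadjoint on $\cD$, and if
two of them commute on $\cD$, their spectral projections commute. Let $J$ be the
closure of $\widehat{J}(f)$ and put $T = J^2 (1 + J^2)^{-1}$. Then $T \geq 0$ is
bounded and commutes with $T(x)$ for $|\bx| > |x_0| + r$, where $r$ is fixed by
the support of $f$. By the choice of the sequence $R_k$, we have $T \neq 0$.

\medskip
Let $\Psi \in \cK_M$ be a unit vector, represented by unit vectors
$\Psi_k \in \Pi_{M/R_k}\cH$. Then
\be \label{e.last}
0 \leq \langle \Psi, T(0,\bx) \Psi \rangle
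\leq \| J \, \widehat{U}(0,-\bx) \Psi \|^2
= \lim_k \, \| J_{R_k}(f) \, U(0,-R_k\bx) \Psi_k \|^2 \, .
\ee
The functions of $\bx$ on the right are uniformly bounded and equicontinuous,
by Lemma~\ref{l.scale} and the bound $M/R_k$ on the momenta. So their limit along
the ultrafilter is uniform on compact sets. It follows from \eqref{e.six} and
\eqref{e.vac} that the $L^6$-norm of \eqref{e.last} is bounded by a constant
depending only on $f$ and $M$. Lemma~\ref{l.rs}, applied to $\widehat{U}$, gives
$T = 0$. This contradiction completes the proof of Proposition~\ref{p.4a}.

\end{document}
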